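\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\dimA}{\dim_{\mathrm A}}
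\newcommand{\ps}{\dim_\theta^{\mathrm P}}
\newcommand{\ui}[1]{\overline{\dim}_{#1}}
\newcommand{\mi}[1]{\overline{\dim}^{\mathrm{mod}}_{#1}}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\diam}{diam}

\title[Universal testing sets for the packing spectrum]{Universal testing sets and additive complements for the packing spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Liu expressed the packing spectrum of an analytic set as a supremum of
Hausdorff product tests over compact sets. We show that one test is
enough and that analyticity is not needed: for each $0\le\theta<1$
there is a compact set $G\subset\R^{2n}$ such that
$\ps E=\dimH(E\times G)-n$ for every nonempty $E\subset\R^n$.
The ambient dimension $2n$ is optimal when $\theta>0$. Liu's formula,
with testing sets in $\R^n$, also extends to all sets, and its
supremum is attained. At $\theta=1$ its validity for all sets is
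independent of ZFC. The testing sets come from a stronger theorem on
sumsets. We also prove that, for analytic sets, the packing spectrum
and the modified upper intermediate dimension determine each other
through compact additive complements, and that the latter dimension
equals Angelini's packing intermediate dimension. This answers two
questions of Liu.
\end{abstract}

\maketitle

\section{Introduction}

Multiplication by a set $E\subset\R^n$ raises Hausdorff dimension by
at most $\dimP E$. Bishop and Peres~\cite{BP} and Xiao~\cite{Xiao}
proved that, for Borel $E$, compact factors come arbitrarily close to
this bound. Liu~\cite{Liu} recently extended their theorem to a family
of dimensions between $\dimH$ and $\dimP$, building the factor from a
measure on $E$. We show that, below the packing endpoint, the factor
can be chosen before $E$ is known. It then works for all sets, and for
sums as well as products.

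\subsection*{The packing spectrum and its dual}
Let $0\le\theta<1$ and $p=1/(1-\theta)$. If $\diam A\le R$ and
$0<R<1$, let $\Phi^s_\theta(A,R)$ be the supremum of $\sum_i(2r_i)^s$
over finite families of disjoint open balls with centres in
$\overline A$ and radii $r_i\in[R^p,R]$. At $\theta=1$, allow all
radii in $(0,R]$. Following~\cite{Liu}, put
\[
 \mathcal P^s_\theta(E)=\lim_{\delta\downarrow0}
 \inf\Bigl\{\sum_j\Phi^s_\theta(A_j,R_j):
 E\subset\bigcup_jA_j,\ \diam A_j\le R_j\le\delta\Bigr\}.
\]
The \emph{packing spectrum} is
$\ps E=\inf\{s>0:\mathcal P^s_\theta(E)=0\}$. It equals $\dimH E$ at
$\theta=0$ and $\dimP E$ at $\theta=1$.

For bounded $F$ and $0<\eta\le1$, the \emph{upper intermediate
dimension} $\ui\eta F$ of~\cite{FFK} is the infimum of those $t$ for
which $F$ has covers $(V_i)$ with $R^{1/\eta}\le\diam V_i\le R$ and
$\sum_i(\diam V_i)^t\to0$ as $R\downarrow0$. Its modification
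$\mi\eta F$ is the infimum of $\sup_j\ui\eta F_j$ over countable
decompositions of $F$ into bounded sets. Both are defined to be
$\dimH F$ at $\eta=0$, and $\mi1F=\dimP F$.

By a \emph{dual pair} $(\D,\D^*)$ we mean
\[
 (\ps,\ \mi{1-\theta})\qquad\text{or}\qquad(\mi{1-\theta},\ \ps),
 \qquad0\le\theta\le1.
\]
These dimensions are monotone, countably stable and bi-Lipschitz
invariant, and they lie between $\dimH$ and $\dimP$; see
\cite[Proposition~2.1 and Section~4.1]{Liu} and~\cite{FFK}. Liu's
product theorem \cite[Theorem~3]{Liu} has two parts. First,
\begin{equation}\label{eq:product}
 \dimH(E\times F)\le\D E+\D^*F
\end{equation}
for all subsets $E,F$ of Euclidean spaces. Second, for nonempty
\emph{analytic} $E\subset\R^n$ and $0\le\theta\le1$,
\begin{equation}\label{eq:liu}
 \ps E=\sup_{\substack{\varnothing\ne G\subset[0,1]^n\\G\text{ compact}}}
 \bigl\{\dimH(E\times G)-\ui{1-\theta}G\bigr\},
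\end{equation}
and likewise with $\mi{1-\theta}G$. We use \eqref{eq:product} and
strengthen \eqref{eq:liu}.

\subsection*{A single testing set}

\begin{maintheorem}\label{thm:tester}
Let $n\ge1$ and $0\le\theta<1$.
\begin{enumerate}
\item There is a compact $G\subset[0,1]^{2n}$ with
$\ui{1-\theta}G=\mi{1-\theta}G=n$ such that
\begin{equation}\label{eq:universal}
 \ps E=\dimH(E\times G)-n
 \qquad\text{for every nonempty }E\subset\R^n.
\end{equation}
\item Both versions of \eqref{eq:liu} hold for every nonempty
$E\subset\R^n$. The supremum is attained by a set that depends only on
$n$, $\theta$ and the number $\ps E$.
\item Suppose that $\theta>0$, that $\varnothing\ne G\subset\R^m$, and
that $\dimH(E\times G)-\ps E$ has the same value $c$ for all nonempty
compact $E\subset\R^n$. Then $c\ge n$ and $m\ge2n$.
\end{enumerate}
\end{maintheorem}

The restriction $\theta<1$ cannot be dropped.

\begin{maintheorem}\label{thm:endpoint}
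Let $n\ge1$ and $\theta=1$. No compact subset $G$ of a Euclidean space
satisfies \eqref{eq:universal}. The assertion that \eqref{eq:liu} holds
for every nonempty $E\subset\R^n$ is false under the continuum
hypothesis and true in Laver's model. It is therefore independent
of\/ \textup{ZFC}.
\end{maintheorem}

The closest earlier result for arbitrary sets is due to
N.~Lutz~\cite{Lutz}. He proved the case $\theta=1$ of \eqref{eq:liu}
for all $E$ when noncompact testing sets are allowed, and his testing
sets depend on $E$ only through $\dimP E$. Theorem~\ref{thm:endpoint}
shows that ZFC does not decide whether compact sets suffice there.
Attainment at $\theta=1$, for analytic $E$ with $\dimP E<n$, was proved
in~\cite{BP}.

\subsection*{Sumsets and additive complements}
Since $\dimH(E+G)\le\dimH(E\times G)$, a lower bound for a sumset is
stronger than the same bound for a product. We deduce the first two
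parts of Theorem~\ref{thm:tester} from the following result, in which
$\dimA$ is Assouad dimension.

\begin{maintheorem}\label{thm:sums}
Let $(\D,\D^*)$ be a dual pair and let $0<t\le d$. There is an analytic
set $G\subset[0,1]^d$ with $\dimH G=\D^*G=t$ such that every nonempty
$E\subset\R^d$ has the following properties.
\begin{enumerate}
\item $\dimH(E+G)=\min\{d,\sup_F\dimH(E\times F)\}$, where $F$ ranges
over all subsets of Euclidean spaces with $\D^*F\le t$.
\item If $\D E+t\ge\dimA E$, then $\dimH(E+G)=\min\{d,\D E+t\}$.
\item If $\D E+t>d$, then $E+G$ has positive outer Lebesgue measure.
\end{enumerate}
If $\D=\ps$ with $\theta<1$, then $G$ can be chosen compact, with
$\ui{1-\theta}G=t$.
\end{maintheorem}

For $\D=\dimH$ and analytic $E$, properties (i)--(iii) are classical
features of Salem sets. Null sets whose sums with all sufficiently
large sets are non-null are also studied by Shmerkin and
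Yavicoli~\cite{SY}.

For analytic $E$ we can obtain interior points. Let $\mathcal C(E)$ be
the family of compact sets $B\subset\R^d$ such that $E+B$ has nonempty
interior.

\begin{maintheorem}\label{thm:additive}
For every nonempty analytic $E\subset\R^d$ and every $0\le\theta\le1$,
\begin{align*}
 \ps E&=d-\inf_{B\in\mathcal C(E)}\ui{1-\theta}B
       =d-\inf_{B\in\mathcal C(E)}\mi{1-\theta}B,\\
 \mi{1-\theta}E&=d-\inf_{B\in\mathcal C(E)}\ps B.
\end{align*}
\end{maintheorem}

The first line answers both parts of \cite[Question~6.7]{Liu}. The
endpoint cases go back to Keleti and M\'ath\'e
\cite[Theorems~1.7--1.9]{KM}. The proof also leads to
Corollary~\ref{cor:angelini}, which answers \cite[Question~6.8]{Liu}.

Our construction keeps the depths $j^2$, the labelled digit sets and
the counting of labels from \cite[Lemma~4.5]{Liu}. We choose the digit
sets to be additive expanders, and we use no measure on $E$. Instead,
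we show that a small sumset yields efficient covers of $E$.
Section~\ref{sec:codings} introduces the codings that record these
covers. Section~\ref{sec:sums} proves Theorem~\ref{thm:sums}, and
Section~\ref{sec:tests} proves Theorems~\ref{thm:tester}
and~\ref{thm:endpoint}. Section~\ref{sec:additive} treats additive
complements, and Section~\ref{sec:further} contains examples and a
question.

\section{Codings and window exponents}\label{sec:codings}

The two dual pairs at $\theta=1$ are also the two dual pairs at
$\theta=0$. We may therefore describe every dual pair using a parameter
$\theta<1$, and we write $p=1/(1-\theta)$.

\subsection{Branching functions}
A \emph{branching function} is a nondecreasing Lipschitz function
$f:[0,\infty)\to[0,\infty)$ with $f(0)=0$. Put
\[
 \Lambda_{\mathrm P}(f)=\liminf_{r\to\infty}\max_{r\le k\le pr}\frac{f(k)}k,
 \qquad
 \Lambda_{\mathrm I}(f)=\limsup_{r\to\infty}\min_{r\le k\le pr}\frac{f(k)}k.
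\]
Rounding $r$ changes the maximum and minimum by $O(1/r)$, so the limits
may be taken along integers. We associate $\Lambda_{\mathrm P}$ with
$\ps$ and $\Lambda_{\mathrm I}$ with $\mi{1-\theta}$, and write
$(\Lambda,\Lambda^*)$ for the functionals associated with $(\D,\D^*)$.
In particular, $\dimH$ corresponds to $\liminf_kf(k)/k$. Both
functionals are monotone, positively homogeneous, and unaffected by
errors $o(k)$. Moreover,
\begin{equation}\label{eq:reflection}
 \Lambda(f)+\Lambda^*(g)=\alpha
 \qquad\text{if }f(k)+g(k)=\alpha k\text{ for all }k.
\end{equation}

Let $N_k(A)$ be the least number of sets of diameter at most $2^{-k}$
needed to cover $A$.

\begin{definition}
A \emph{coding} of a bounded set $E$ is a family $(f_x)_{x\in E}$ of
branching functions such that, for every $\varepsilon>0$ and some
$C_\varepsilon<\infty$,
\[
 N_k\bigl(\{x\in E:f_x(k)\le q\}\bigr)\le C_\varepsilon2^{q+\varepsilon k}
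 \qquad(k,q\ge0).
\]
\end{definition}

Codings play the part of relativized Kolmogorov complexity in the
point-to-set principle of J.~Lutz and N.~Lutz~\cite{LL}; compare also
Miyabe's ball codes~\cite{Miyabe}.

\begin{lemma}\label{lem:cover}
If $(f_x)$ is a coding of $E\subset\R^d$, then
$\D E\le\sup_x\Lambda(f_x)$. If, in addition,
\begin{equation}\label{eq:uniform}
 \min_{r\le k\le pr}f_x(k)/k\le s\qquad(x\in E,\ r\ge r_0),
\end{equation}
then $\ui{1-\theta}E\le s$.
\end{lemma}

\begin{proof}
Fix $\varepsilon>0$. Suppose that \eqref{eq:uniform} holds and that
$r\ge r_0$. The sets $\{x:f_x(k)\le s(k+1)\}$, with
$k\in(r+\Z)\cap[r,pr]$, cover $E$. Each can be covered by
$C2^{(s+\varepsilon)k}$ sets of diameter exactly $2^{-k}$. The total
$(s+2\varepsilon)$-cost is $O(2^{-\varepsilon r})$, which proves the
second assertion. If $s>\sup_x\Lambda_{\mathrm I}(f_x)$, then $E$ is a
union over $r_0\in\N$ of sets satisfying \eqref{eq:uniform}. Hence
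$\mi{1-\theta}E\le s$.

Now let $s>\sup_x\Lambda_{\mathrm P}(f_x)$. Each point of $E$ belongs
to infinitely many of the sets
\[
 E_r=\{x\in E:f_x(k)\le sk\text{ for all }k\in[r,pr]\},\qquad r\in\N.
\]
Divide $E_r$ by a grid of cubes $Q$ of diameter $R=2^{-r}$, and choose
an admissible packing for each pair $(E_r\cap Q,R)$. Every radius lies
in $(2^{-k-1},2^{-k}]$ for an integer $k\in[r,pr]$. For such a $k$,
cover $\overline{E_r}$ by $C2^{(s+\varepsilon)k}$ closed sets of
diameter at most $2^{-k}$. Each of them meets $O_d(1)$ closed grid
cubes, and contains at most one centre from each packing with radius
in this range. Thus
\[
 \sum_Q\Phi_\theta^{s+2\varepsilon}(E_r\cap Q,2^{-r})
 \le C'\sum_{k\ge r}2^{-\varepsilon k}.
\]
The right side is summable in $r$, so
$\mathcal P_\theta^{s+2\varepsilon}(E)=0$.
\end{proof}

\begin{lemma}\label{lem:operations}
Let $(f_x)$ and $(g_y)$ be codings of $E$ and $F$.
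\begin{enumerate}
\item The functions $f_x+g_y$ form a coding of $E\times F$.
\item If $\alpha>\dimA E$, then $E$ has a coding by $\alpha$-Lipschitz
functions $\tilde f_x\le f_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $m$ be the ambient dimension of $E\times F$. For $q\ge mk$ the
required bound follows from boundedness. For $q<mk$, the set where
$f_x(k)+g_y(k)\le q$ is covered by the at most $mk+1$ products
\[
 \{x:f_x(k)\le i+1\}\times\{y:g_y(k)\le q-i\},
 \qquad i=0,\ldots,\lfloor q\rfloor,
\]
and each has covering number at most $C2^{q+2\varepsilon k}$.

(ii) Put
\[
 \tilde f_x(k)=\min_{0\le r\le k}\{f_x(r)+\alpha(k-r)\}
 =\min_{r\ge0}\{f_x(r)+\alpha(k-r)_+\}.
\]
This is an $\alpha$-Lipschitz branching function below $f_x$. If
$\tilde f_x(k)\le q$, then $f_x(r)\le q+\alpha-\alpha(k-r)$ for some
integer $r\in[0,k]$. For fixed $r$, these points are covered by
$C2^{q-\alpha(k-r)+\varepsilon k}$ subsets of $E$ of diameter at most
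$2^{-r}$. By the definition of Assouad dimension, each such subset $A$
has $N_k(A)\le C2^{\alpha(k-r)}$. Sum over $r$.
\end{proof}

\subsection{Blocks and labels}
Fix the ambient dimension $d$. Put $k_j=j^2$,
$L_j=k_j-k_{j-1}=2j-1$, and
\[
 \Gamma_j=\{0,\ldots,2^{L_j}-1\}^d,\qquad
 \Omega=\prod_{j\ge1}\Gamma_j,\qquad
 \pi(\omega)=\sum_{j\ge1}2^{-k_j}\omega_j\in[0,1]^d.
\]
Addition modulo $2^{L_j}$, written $\oplus$, makes $\Gamma_j$ a group.
We write $\omega|j$ for the word $\omega_1\cdots\omega_j$ and $[\tau]$
for the cylinder of a word $\tau$. If $\tau$ has length $|\tau|=j$,
then $\pi[\tau]$ is a closed dyadic cube of side $2^{-k_j}$.

A \emph{label} is an element of the compact space
$\cA=\prod_{j\ge1}\{0,\ldots,dL_j\}$. For $a\in\cA$, let $\varphi_a$ be
affine on each $[k_{j-1},k_j]$, with $\varphi_a(k_j)=a_1+\dots+a_j$
for $j\ge0$. It is a $d$-Lipschitz branching function.

\begin{lemma}\label{lem:count}
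Assign a label $a(x)$ to each point of a bounded set $E\subset\R^d$.
Suppose that the points whose labels begin with any given
$(a_1,\ldots,a_j)$ can be covered by
$2^{a_1+\dots+a_j+Cj\log(j+1)}$ cubes of side $2^{1-k_j}$, where $C$
is constant. Then $(\varphi_{a(x)})$ is a coding of $E$.
\end{lemma}

\begin{proof}
Let $k_j\le k<k_{j+1}$. If $\varphi_{a(x)}(k)\le q$, then
$a_1(x)+\dots+a_j(x)\le q$. There are $2^{O(j\log(j+1))}$ initial
segments of length $j$, and a cube $Q$ of side $2^{1-k_j}$ has
$N_k(Q)\le2^{O(j)}$. Finally, $j\log(j+1)=o(k)$.
\end{proof}

\section{Universal summands}\label{sec:sums}

\subsection{Expanding digit sets}
Put $\delta_j=(j+1)^{-2}$ and $M_j=16d(j+1)^3$, and note that
$\prod_{j\ge1}(1-\delta_j)=1/2$. For $j\ge1$ and each integer
$0\le b\le dL_j$, let $W_{j,b}$ be the set of values of $M_j2^b$
independent uniform elements of $\Gamma_j$. The next lemma is the
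standard Fourier argument for expansion of random Cayley graphs;
compare~\cite{AR}.

\begin{lemma}\label{lem:expand}
With positive probability, for all $j$, all integers $a,b\ge0$ with
$a+b\le dL_j$, and all $X\subset\Gamma_j$,
\begin{equation}\label{eq:expand}
 \#X\ge2^a\quad\Longrightarrow\quad
 \#(X\oplus W_{j,b})>(1-\delta_j)2^{a+b}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu$ be the empirical distribution of the sample defining
$W_{j,b}$. For a nontrivial character $\chi$, Hoeffding's inequality,
applied to real and imaginary parts, gives
\[
 \mathbb P\bigl(|\hat\nu(\chi)|^2>\delta_j2^{-b}\bigr)
 \le4e^{-M_j\delta_j/4}=4e^{-4d(j+1)}.
\]
There are at most $2^{4dj}$ pairs $(b,\chi)$ at level $j$, and
$\sum_j4\cdot2^{4dj}e^{-4d(j+1)}<1$. So, with positive probability,
none of these events occurs. In that case let $\mu$ be the uniform
distribution on $X$. The Cauchy--Schwarz inequality and Parseval's
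identity give
\[
 \frac1{\#(X\oplus W_{j,b})}\le\sum_{u\in\Gamma_j}(\mu*\nu)(u)^2
 \le2^{-dL_j}+\frac{\delta_j2^{-b}}{\#X}\le(1+\delta_j)2^{-a-b}.
 \qedhere
\]
\end{proof}

Let $\widetilde W_{j,b}$ consist of the $w\in\Z^d$ with
$\|w\|_\infty<2^{L_j}$ whose residue lies in $W_{j,b}$. It has at most
$2^dM_j2^b$ elements. For $\cB\subset\cA$ and $t>0$, define
\begin{align*}
 H(\cB)&=\Bigl\{\sum_{j\ge1}2^{-k_j}w_j:
   b\in\cB,\ w_j\in\widetilde W_{j,b_j}\text{ for all }j\Bigr\}
   \subset[-1,1]^d,\\
 H_t&=H\bigl(\{b\in\cA:\Lambda^*(\varphi_b)<t\}\bigr).
\end{align*}

\begin{lemma}\label{lem:sets}
The following hold for every realization of the sets $W_{j,b}$.
\begin{enumerate}
\item $H(\cB)$ is compact if $\cB$ is closed, and analytic if $\cB$ is
Borel. It has a coding by functions $\varphi_b$ with $b\in\cB$. In
particular, $H_t$ is analytic and $\D^*H_t\le t$.
\item If each member of $\cB$ differs from some member of $\cB'$ in
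finitely many entries, then $H(\cB)\subset H(\cB')+\Q^d$.
\item If $\Lambda^*=\Lambda_{\mathrm I}$, there is a compact
$K_t\subset[-1,1]^d$ with $\ui{1-\theta}K_t\le t$ and
$H_t\subset K_t+\Q^d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(b,w)$ with $w_j\in\widetilde W_{j,b_j}$ for all $j$ form a
compact space on which the sum is continuous. This gives the first
sentence of (i). Label each point of $H(\cB)$ by the sequence $b$ in
one of its representations. Points with given $b_1,\ldots,b_j$ lie
within $2^{-k_j}$, in the maximum norm, of one of at most
$\prod_{i\le j}2^dM_i2^{b_i}$ partial sums. Lemmas~\ref{lem:count}
and~\ref{lem:cover} complete the proof of (i). Changing finitely many
$w_j$ changes the sum by a rational vector, which proves (ii).

For (iii), let $K_t=H(\cB')$, where $\cB'$ is the closed set of labels
with $\min_{r\le k\le pr}\varphi_b(k)/k\le t$ for every $r\ge1$.
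Lemma~\ref{lem:cover} gives $\ui{1-\theta}K_t\le t$. If
$\Lambda_{\mathrm I}(\varphi_b)<t$, the defining inequality holds for
all $r\ge k_J$, for some $J$. Replacing $b_1,\ldots,b_J$ by zeros then
gives a member of $\cB'$, and (ii) applies.
\end{proof}

\subsection{From small sumsets to codings}
Until the end of Section~\ref{sec:tests}, fix in each dimension a
realization satisfying \eqref{eq:expand}.

The next proposition is the main step. Starting from $x\in E$, we add
digits from sets $W_{j,b}$, with $b$ as small as possible, so as to
escape from a small set. By expansion, few digits of $x$ can require a
large $b$. The escape argument is modelled on the Ku\v cera--G\'acs
theorem~\cite{Kucera,Gacs}. The idea of adding information only where
$x$ lacks it appears, for products, in~\cite{Lutz}.

\begin{proposition}\label{prop:key}
Let $E\subset[0,1]^d$, $\cB\subset\cA$ and $0<v\le d$. Suppose either
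that $\dimH(E+H(\cB))<v$, or that $v=d$ and $E+H(\cB)$ is Lebesgue
null. Then there are a coding $(f_x)$ of $E$ and labels
$b(x)\in\cA\setminus\cB$ such that
\begin{equation}\label{eq:running}
 \varphi_{b(x)}(k_j)=\max_{0\le i\le j}
 \bigl(\lfloor vk_i\rfloor-f_x(k_i)\bigr)\qquad(x\in E,\ j\ge0).
\end{equation}
If $v=d$, then $f_x(k)+\varphi_{b(x)}(k)=dk$ for all $k$.
\end{proposition}

\begin{proof}
\emph{A measure detecting the sumset.}
Let $Z=\pi^{-1}(E+H(\cB))$. We claim that, for each $i\ge1$, the set
$Z$ has a cover by cylinders $[\tau]$ with
$\sum_\tau2^{-vk_{|\tau|}}\le4^{-i}$. In the null case this holds
because $\pi$ sends the uniform measure on $\Omega$ to Lebesgue measure
on $[0,1]^d$. Otherwise choose $\dimH(E+H(\cB))<v'<v$. If
$2^{-k_{j+1}}<\diam V\le2^{-k_j}$, then $\pi^{-1}V$ is covered by $3^d$
cylinders of length $j$, and $2^{-vk_j}\le(\diam V)^{v'}$ for large
$j$. The claim follows.

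For every $i$ and every cylinder of the $i$th cover, place mass
$2^{i-vk_{|\tau|}}$ at one of its points. The resulting measure $\rho$
satisfies $\rho(\Omega)\le1$ and
\begin{equation}\label{eq:detect}
 \sup_j2^{vk_j}\rho[z|j]=\infty\qquad(z\in Z).
\end{equation}
For $|\tau|=j-1$ and $c\ge0$, put
\[
 Y(\tau,c)=\{u\in\Gamma_j:(1-\delta_j)2^c\rho[\tau u]>\rho[\tau]\}.
\]
Additivity of $\rho$ gives $\#Y(\tau,c)\le(1-\delta_j)2^c$.

\emph{Construction.}
For $x\in E$ choose $\omega\in\pi^{-1}(x)$. We define $a_j$, $b_j$ and
$z_j\in\Gamma_j$ recursively, maintaining
\[
 c_j:=\sum_{i\le j}(a_i+b_i)\ge\lfloor vk_j\rfloor.
\]
At step $j$ put $h=\lfloor vk_j\rfloor-c_{j-1}$, so that
$h\le\lceil vL_j\rceil\le dL_j$. For each integer $0\le a\le dL_j$, let
$\beta(a)=\max\{0,h-a\}$ and
\[
 X_a=\bigl\{u\in\Gamma_j:
 u\oplus W_{j,\beta(a)}\subset Y(z_1\cdots z_{j-1},\,a+\beta(a))\bigr\}.
\]
Since $a+\beta(a)=\max\{a,h\}\le dL_j$, property \eqref{eq:expand}
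forces $\#X_a<2^a$. In particular, $X_0$ is empty. Let $a_j$ be the
largest $a$ with $\omega_j\notin X_a$, put $b_j=\beta(a_j)$, and let
$z_j$ be the lexicographically first element of
\[
 (\omega_j\oplus W_{j,b_j})\setminus Y(z_1\cdots z_{j-1},\,a_j+b_j).
\]
As $a_j+b_j\ge h$, the recursion continues. Write $a(x)=(a_j)$,
$b(x)=(b_j)$ and $f_x=\varphi_{a(x)}$.

\emph{Verification.}
The choice of the digits $z_j$ gives
\[
 \rho[z|j]\le2^{-c_j}\prod_{i\le j}(1-\delta_i)^{-1}\le4\cdot2^{-vk_j}.
\]
By \eqref{eq:detect}, $\pi(z)\notin E+H(\cB)$. However,
$\pi(z)-x=\sum_j2^{-k_j}(z_j-\omega_j)$, and
$z_j-\omega_j\in\widetilde W_{j,b_j}$. Therefore $b(x)\notin\cB$.

The sets $X_a$ at step $j$ depend only on $\omega|(j-1)$. Either
$a_j=dL_j$ or $\omega_j\in X_{a_j+1}$. Given $\omega|(j-1)$ and $a_j$,
there are thus at most $2^{a_j+1}$ choices for $\omega_j$. Hence at
most $2^{a_1+\dots+a_j+j}$ words $\omega|j$ produce a given
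$(a_1,\ldots,a_j)$. By Lemma~\ref{lem:count}, $(f_x)$ is a coding.

Finally, $b_j=\beta(a_j)$ means that
\[
 \varphi_{b(x)}(k_j)=\max\{\varphi_{b(x)}(k_{j-1}),\
 \lfloor vk_j\rfloor-f_x(k_j)\},
\]
which proves \eqref{eq:running}. If $v=d$, the maximum in
\eqref{eq:running} is attained at $i=j$, and both functions are affine
between consecutive points $k_j$.
\end{proof}

A first consequence is a converse to Lemma~\ref{lem:cover}.

\begin{corollary}\label{cor:converse}
If $E\subset[0,1]^d$ and $s>\D E$, then $E$ has a coding with
$\Lambda(f_x)\le s$ for all $x\in E$.
\end{corollary}

\begin{proof}
If $s\ge d$, take $f_x(k)=dk$. Otherwise \eqref{eq:product} gives
$\dimH(E+H_{d-s})<d$. Apply Proposition~\ref{prop:key} with $v=d$. Then
$\Lambda^*(\varphi_{b(x)})\ge d-s$, and \eqref{eq:reflection} gives
$\Lambda(f_x)\le s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sums}}

\begin{proof}
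We first prove (i)--(iii) for $H_t$. The upper bounds in (i) and (ii)
follow from $\D^*H_t\le t$, the Lipschitz property of addition, and
\eqref{eq:product}. For the rest, divide $E$ into countably many
pieces, each contained in a unit cube. After a translation,
Proposition~\ref{prop:key} applies to each piece.

\emph{Positive measure.}
If $E+H_t$ is null, Proposition~\ref{prop:key} and
\eqref{eq:reflection} give each piece a coding with
$\Lambda(f_x)\le d-t$. Lemma~\ref{lem:cover} and countable stability
give $\D E\le d-t$. This proves (iii).

For the lower bounds in (i) and (ii), we may assume that
$\dimH(E+H_t)<d$. Fix $v$ with $\dimH(E+H_t)<v<d$. It suffices to show
that $v\ge\dimH(E\times F)$ in (i) and that $v\ge\D E+t$ in (ii). Let
$E'$ be a piece, take its coding from Proposition~\ref{prop:key}, and
put
\[
 f_x^v(k)=\max_{0\le r\le k}\bigl(vr-f_x(r)\bigr).
\]
By \eqref{eq:running}, $\varphi_{b(x)}(k)\le f_x^v(k)+O(\sqrt k)$. Hence
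\begin{equation}\label{eq:deficit}
 \Lambda^*(f_x^v)\ge t\qquad(x\in E').
\end{equation}

\emph{Comparison with products.}
Let $\D^*F\le t$ and $\lambda>1$. By countable stability we may assume
that $F\subset[0,1]^m$. Corollary~\ref{cor:converse}, applied in $\R^m$
to the reversed pair, gives a coding $(g_y)$ of $F$ with
$\Lambda^*(g_y)<\lambda t$. Suppose that some $(x,y)\in E'\times F$ has
$\liminf_k(f_x(k)+g_y(k))/k>\lambda v$. Then, for some constant $C$,
\[
 \lambda\bigl(vr-f_x(r)\bigr)\le\lambda vr-f_x(r)\le g_y(r)+C
 \qquad(r\ge0).
\]
Since $g_y$ is nondecreasing, $\lambda f_x^v\le g_y+C$, contrary to
\eqref{eq:deficit}. Lemmas~\ref{lem:operations}(i) and~\ref{lem:cover}
therefore give $\dimH(E'\times F)\le\lambda v$. Let
$\lambda\downarrow1$ and take the supremum over pieces. This
proves~(i).

\emph{The exact value.}
Put $s=\D E$, and suppose that $s+t\ge\dimA E$ but $v<s+t$. For
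$\alpha>s+t$, take the coding $(\tilde f_x)$ of $E'$ from
Lemma~\ref{lem:operations}(ii). For $r\le k$,
\[
 vr-f_x(r)\le\frac v\alpha\bigl(\alpha r-\tilde f_x(r)\bigr)
 \le\frac v\alpha\bigl(\alpha k-\tilde f_x(k)\bigr).
\]
By \eqref{eq:deficit} and \eqref{eq:reflection},
$t\le(v/\alpha)(\alpha-\Lambda(\tilde f_x))$. Applying
Lemma~\ref{lem:cover} to every piece gives $s\le\alpha(1-t/v)$. As
$\alpha\downarrow s+t$, we obtain $s\le(s+t)(1-t/v)<s$, a
contradiction. This proves (ii).

\emph{Choice of $G$.}
If $\D=\ps$ with $\theta<1$, put $G_0=K_t$; otherwise put $G_0=H_t$.
Then $\D^*G_0\le t$, and $E+H_t$ is covered by countably many
translates of $E+G_0$. So $G_0$ satisfies (i)--(iii). Applying these
statements to $2E$ shows that
$G=\frac12(G_0+(1,\ldots,1))\subset[0,1]^d$ satisfies them too. Taking
$E$ to be a point in (ii) gives $\dimH G=t$. Thus the dimension bounds
in Lemma~\ref{lem:sets} are equalities.
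\end{proof}

\section{Product tests}\label{sec:tests}

\subsection{The optimal ambient dimension}
For $S\subset\N$, let $E_S\subset[0,1]^n$ consist of the sums
$\sum_{k\in S}2^{-k}u_k$ with $u_k\in\{0,1\}^n$, and put
$A_S(k)=\#(S\cap[1,k])$. This set is compact, and
$N_k(E_S)\le C2^{nA_S(k)}$. By \cite[Proposition~5.5]{Liu},
\begin{equation}\label{eq:digit}
 \ps E_S=n\liminf_{r\to\infty}\max_{r\le k\le pr}\frac{A_S(k)}k
 \qquad(0\le\theta<1),
\end{equation}
where $r$ and $k$ are integers.

\begin{proposition}\label{prop:sharp}
Let $0<\theta<1$ and $0<s<n$. There is a compact $E\subset[0,1]^n$ with
$\ps E=s$ such that, for every $m$ and every nonempty $G\subset\R^m$,
\[
 \dimH(E\times G)\ge s+\dimH G
 \quad\Longrightarrow\quad n\le s+\dimH G\le m.
\]
\end{proposition}

\begin{proof}
Define an $n$-Lipschitz branching function by $f(pk)=pf(k)$ and
\[
 f(k)=\max\{s,\ sp-n(p-k)\}\qquad(1\le k\le p).
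\]
For $k>0$ we have $f(k)\le sk$, with equality exactly at the powers of
$p$. Choose $S$ with $A_S(k)=\lfloor f(k)/n\rfloor$ for $k\in\N$, and
put $E=E_S$. Then $\ps E=s$ by \eqref{eq:digit}, and
$N_k(E)\le C2^{f(k)}$.

Write $c=\dimH G$, suppose that $s+c\notin[n,m]$, and put
\[
 \psi(k,\kappa)=\frac{f(\kappa k)}k+c+m(\kappa-1)_+-(s+c)\kappa.
\]
Then $\psi(k,1)<0$ unless $k$ is a power of $p$. For small $h>0$,
\[
 \psi(1,1-h)=(s+c-n)h,\qquad\psi(1,1+h)=(m-s-c)h.
\]
So $\psi(1,\kappa_0)<0$ for some $\kappa_0\in(0,2)$. The function
$\min\{\psi(k,1),\psi(k,\kappa_0)\}$ is negative, continuous and
invariant under $k\mapsto pk$. It is therefore at most $-3\varepsilon$
for some $0<\varepsilon<s$.

Given $V\subset\R^m$ of diameter $2^{-k}<1$, choose
$\kappa\in\{1,\kappa_0\}$ with $\psi(k,\kappa)\le-3\varepsilon$. Then
$N_{\kappa k}(E\times V)\le C2^{f(\kappa k)+m(\kappa-1)_+k}$, and hence
\[
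 N_{\kappa k}(E\times V)\,2^{-\kappa k(s+c-\varepsilon)}
 \le C2^{k(\psi(k,\kappa)-c+\varepsilon\kappa)}
 \le C(\diam V)^{c+\varepsilon}.
\]
Since $\mathcal H^{c+\varepsilon}(G)=0$, summing over covers of $G$
gives $\dimH(E\times G)\le s+c-\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tester}]
(i) Take the compact set $G$ from Theorem~\ref{thm:sums} with $\D=\ps$,
$d=2n$ and $t=n$. The set $E\times\{0\}\subset\R^{2n}$ has Assouad
dimension at most $n$. Part (ii) of that theorem and \eqref{eq:product}
give
\[
 \ps E+n=\dimH\bigl((E\times\{0\})+G\bigr)\le\dimH(E\times G)\le\ps E+n.
\]

(ii) Put $s=\ps E$. By \eqref{eq:product}, both suprema are at most
$s$. If $s<n$, take the compact set from Theorem~\ref{thm:sums} with
$d=n$ and $t=n-s$. Then $\dimH(E\times G)\ge\dimH(E+G)=n$, so $G$
attains the value $s$. If $s=n$, use the estimate
\[
 \ps E\le\frac{n\dimH E}{(1-\theta)n+\theta\dimH E}
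\]
of \cite[Theorem~2.8]{Liu}. It forces $\dimH E=n$, so $G=\{0\}$
attains the supremum.

(iii) Taking $E$ to be a point gives $c=\dimH G$.
Proposition~\ref{prop:sharp} now gives $n\le s+c\le m$ for every
$0<s<n$. Let $s\downarrow0$ in the first inequality and $s\uparrow n$
in the second.
\end{proof}

\subsection{The packing endpoint}
Laver's model~\cite{Laver} is obtained by a countable support iteration
of Laver forcing, of length $\omega_2$, over a model of the continuum
hypothesis. We use two standard facts about it; see
\cite[Chapters~6 and~7]{BJ}.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item Any $\aleph_1$ functions $\N\to\N$ are eventually dominated by a
single function.
\item For each computable sequence of nonempty finite sets
$\mathcal F_j$, there is a family $\mathcal S$ of at most $\aleph_1$
sequences $\Sigma=(\Sigma_j)$, with $\Sigma_j\subset\mathcal F_j$ and
$\#\Sigma_j\le2^j$, such that
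$\prod_j\mathcal F_j=\bigcup_{\Sigma\in\mathcal S}\prod_j\Sigma_j$.
\end{enumerate}
The first is $\mathfrak b>\aleph_1$. The second follows from the Laver
property, with $\mathcal S$ the family of all such sequences in the
ground model.

\begin{proof}[Proof of Theorem~\ref{thm:endpoint}]
\emph{No universal compact set.}
Let $G$ be nonempty and compact. Choose a $G_\delta$ set
$V\supset\Q^n\times G$ with $\dimH V=\dimH G$. By compactness,
$U=\{x:\{x\}\times G\subset V\}$ is a $G_\delta$ set. It is dense, and
\begin{equation}\label{eq:comeagre}
 \dimH(U\times G)=\dimH G.
\end{equation}
Every nonmeagre subset of $\R^n$ has packing dimension $n$, since one
member of any countable cover is dense in a ball. So $U$ and a point
have different packing dimensions but give the same test. Thus
\eqref{eq:universal} fails.

\emph{The continuum hypothesis.}
Under this hypothesis there is a Luzin set $E\subset\R^n$, that is, an
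uncountable set whose intersection with every meagre set is countable.
It is nonmeagre, so $\dimP E=n$. For every nonempty compact $G$, the
set $E\setminus U$ is countable. Hence $\dimH(E\times G)=\dimH G$ by
\eqref{eq:comeagre}, and the supremum in \eqref{eq:liu} is zero.

\emph{Laver's model.}
Work in dimension $d=n$. Let $0<s<u<\dimP E$, with $u$ rational. By
countable stability we may assume that $E\subset[0,1]^n$. Let
$\mathcal F_j$ be the family of unions of at most $2^{uk_j}$ closed
dyadic subcubes of $[0,1]^n$ of side $2^{-k_j}$. Take $\mathcal S$ from
(L2), and let $U_j^\Sigma$ be the union of the members of $\Sigma_j$.

Since $U_j^\Sigma$ consists of at most $2^{j+uk_j}$ cubes, each set
$\bigcap_{j\ge J}U_j^\Sigma$ has upper box dimension at most $u$. For
every $\Sigma\in\mathcal S$ we can therefore choose $x_\Sigma\in E$
such that $J_\Sigma=\{j:x_\Sigma\notin U_j^\Sigma\}$ is infinite. Apply
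(L1) to the functions $l\mapsto\min\{j\in J_\Sigma:j\ge l\}$. We obtain
a partition of $\N$ into consecutive finite intervals $I_1,I_2,\ldots$
such that each $J_\Sigma$ meets all but finitely many of them.

Consider the following condition on a label $b$ and an index $i$:
\[
 \varphi_b(k_j)\le(n-s)k_j\quad\text{for some }j\in I_i.
\]
Let $\cB'$ be the closed set of labels satisfying it for all $i$, and
let $\cB$ be the set satisfying it for all large $i$. By
Lemmas~\ref{lem:sets}(i) and~\ref{lem:cover}, $G=H(\cB')$ is compact
and $\dimH G\le n-s$. Replacing initial entries by zeros and using
Lemma~\ref{lem:sets}(ii) gives $H(\cB)\subset G+\Q^n$.

Suppose that $E+G$ is null. Then so is $E+H(\cB)$. By
Proposition~\ref{prop:key} with $v=n$, there is a coding of $E$ such
that, for each $x\in E$ and infinitely many $i$,
\[
 f_x(k_j)<sk_j\qquad\text{for all }j\in I_i.
\]
For large $j$, the set $\{x\in E:f_x(k_j)\le sk_j\}$ lies in a member
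of $\mathcal F_j$. By (L2), there is one $\Sigma$ such that it lies in
$U_j^\Sigma$ for all large $j$. Taking $x=x_\Sigma$, we find that
$J_\Sigma$ misses infinitely many $I_i$, a contradiction.

Thus $\dimH(E\times G)\ge n$, and $\dimH(E\times G)-\dimH G\ge s$. Move
$G$ into $[0,1]^n$ by a similarity and let $s\uparrow\dimP E$. The
reverse inequality is \eqref{eq:product}, and if $\dimP E=0$ a point
attains the supremum.
\end{proof}

\section{Additive complements of analytic sets}\label{sec:additive}

\subsection{Trees with large window exponents}
A \emph{tree} assigns, starting from the empty word, a set
$X_\tau\subset\Gamma_{|\tau|+1}$ of cardinality $2^{a(\tau)}$ to each
of its words $\tau$, where $a(\tau)\ge0$ is an integer. The children of
$\tau$ are the words $\tau u$ with $u\in X_\tau$. The set
$T\subset\Omega$ of infinite branches is compact, and a branch $\omega$
has the label $a(\omega)=(a(\omega|(j-1)))_{j\ge1}$.

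\begin{lemma}\label{lem:tree}
If $E\subset[0,1]^d$ is analytic and $0<s<\D E$, there is a tree with
$\pi(T)\subset E$ and $\Lambda(\varphi_{a(\omega)})>s$ for every
$\omega\in T$.
\end{lemma}

We use a variant of the dimension games of Das, Fishman, Simmons and
Urba\'nski~\cite{DFSU}, unfolded as in the work of Crone, Fishman and
Jackson~\cite{CFJ}.

\begin{proof}
The analytic set $\pi^{-1}E$ is the projection of a Borel set
$Z\subset\Omega\times\{0,1\}^{\N}$. In round $j$, player I chooses a
bit $e_j$ and a set $X_j\subset\Gamma_j$ whose cardinality is a power
of two, say $2^{a_j}$. Player II then chooses $\omega_j\in X_j$. Player
I wins if $(\omega,e)\in Z$ and $\Lambda(\varphi_a)>s$. This condition
is Borel, so one player has a winning strategy by Martin's
theorem~\cite{Martin}. A winning strategy for I gives the required
tree.

Suppose that II has a winning strategy. For $x\in E$ choose
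$(\omega,e)\in Z$ with $\pi(\omega)=x$, and construct a play as
follows. In round $j$, let $a_j$ be the largest $a$ such that II would
answer $\omega_j$ to some move $(e_j,X)$ with $\#X=2^a$. The value
$a=0$ is always available. Let I play the first such move in a fixed
ordering. Since II wins, the resulting label $a(x)$ satisfies
$\Lambda(\varphi_{a(x)})\le s$.

The position before round $j$ is determined by $\omega|(j-1)$ and
$e|(j-1)$. Fix this position, $e_j$ and $a_j$. If $a_j<dL_j$, then
$\omega_j$ is a digit that II would not select from any set of size
$2^{a_j+1}$. There are fewer than $2^{a_j+1}$ such digits, since
otherwise I could offer a set consisting of them. The same bound is
trivial if $a_j=dL_j$. Counting the bits as well, at most
$2^{a_1+\dots+a_j+2j}$ words $\omega|j$ produce a given
$(a_1,\ldots,a_j)$. Lemmas~\ref{lem:count} and~\ref{lem:cover} give
$\D E\le s$, a contradiction.
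\end{proof}

We now apply a covering argument of Lorentz type~\cite{Lorentz}, in the
random form used in~\cite{KM}, to all vertices of the tree at once.

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
Let $(\D,\D^*)$ be a dual pair. If $B\in\mathcal C(E)$, then
$d\le\D E+\D^*B$ by \eqref{eq:product}. Since
$\mi{1-\theta}B\le\ui{1-\theta}B$, this gives one inequality in each
formula. If $\D E=0$, a cube gives equality.

Let $0<s<\D E$. Passing to a piece and translating, assume that
$E\subset[0,1]^d$, and take a tree from Lemma~\ref{lem:tree}. Sample
the sets $W_{j,b}$ anew. For a word $\tau$ of the tree of length $j-1$,
a digit $u\in\Gamma_j$, and $b=dL_j-a(\tau)$,
\[
 \mathbb P(u\notin X_\tau\oplus W_{j,b})=(1-2^{-b})^{M_j2^b}\le e^{-M_j}.
\]
There are at most $2^{dk_j}$ pairs $(\tau,u)$, and
$\sum_j2^{dk_j}e^{-M_j}<1$. Hence some realization satisfies
$X_\tau\oplus W_{j,dL_j-a(\tau)}=\Gamma_j$ for every $j$ and every such
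$\tau$.

Let $\cB=\{(dL_j-a_j(\omega))_j:\omega\in T\}$ and $B=H(\cB)$. The set
$\cB$ is a continuous image of $T$, so $B$ is compact. By
\eqref{eq:reflection}, $B\subset H_{d-s}$, and hence $\D^*B\le d-s$.
Given $z\in\Omega$, choose successively $\omega_j\in X_{\omega|(j-1)}$
with $z_j\in\omega_j\oplus W_{j,dL_j-a_j(\omega)}$. Then $\omega\in T$
and $\pi(z)-\pi(\omega)\in B$. Consequently,
\[
 [0,1]^d\subset\pi(T)+B\subset E+B.
\]
Letting $s\uparrow\D E$ proves
$\D E=d-\inf_{B\in\mathcal C(E)}\D^*B$.

It remains to treat the unmodified dimension, which agrees with the
modified one if $\theta=1$. If $\D=\ps$ and $\theta<1$,
Lemma~\ref{lem:sets}(iii) gives $[0,1]^d\subset\pi(T)+K_{d-s}+\Q^d$. By
Baire's theorem, the compact set $\pi(T)+K_{d-s}$ has nonempty
interior. Thus $K_{d-s}\in\mathcal C(E)$, and
$\ui{1-\theta}K_{d-s}\le d-s$.
\end{proof}

\subsection{A variational principle for the dual dimension}
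Let $0<\eta\le1$. Angelini's packing intermediate
dimension~\cite{Angelini} of a nonempty analytic set $E$ is denoted by
$\dim_\eta^{\mathrm{AP}}E$ in \cite[Section~6.2]{Liu}. It is the
supremum of those $s\ge0$ for which some probability measure $\nu$ with
compact support in $E$ satisfies
\begin{equation}\label{eq:angelini}
 \liminf_{R\downarrow0}\sup_{R^{1/\eta}\le r\le R}
 \frac{\nu(B(x,r))}{r^s}=0\qquad\text{for $\nu$-almost every }x.
\end{equation}
Here balls are open and $\sup\varnothing=0$.

\begin{corollary}\label{cor:angelini}
For every nonempty analytic $E\subset\R^d$ and $0<\eta\le1$, we have
$\dim_\eta^{\mathrm{AP}}E=\mi\eta E$.
\end{corollary}

\begin{proof}
Put $p=1/\eta$ and let $0<s<\mi\eta E$. As before, assume that
$E\subset[0,1]^d$, and apply Lemma~\ref{lem:tree} with $\D=\mi\eta$.
Let $\mu$ be the probability measure on $T$ that splits mass equally
among children, and put $\nu=\pi_*\mu$. For $|\tau|=j$, let $\tau^+$ be
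the union of the cylinders of length $j$ whose images meet $\pi[\tau]$.
Since $\sum_{|\tau|=j}\mu(\tau^+)\le3^d$, the cylinders with
$\mu(\tau^+)>j^2\mu[\tau]$ have total mass at most $3^dj^{-2}$. By the
Borel--Cantelli lemma, almost every $\omega$ satisfies
$\nu(B(\pi\omega,2^{-k_j}))\le j^2\mu[\omega|j]$ for large $j$. Hence
\[
 \nu(B(\pi\omega,2^{-k}))\le2^{-\varphi_{a(\omega)}(k)+o(k)}.
\]
As $\Lambda_{\mathrm I}(\varphi_{a(\omega)})>s$, condition
\eqref{eq:angelini} holds.

Conversely, suppose that $\nu$ satisfies \eqref{eq:angelini}, and let
$A$ be bounded with $\ui\eta A<u<s$. Put
\[
 A_i=\{x\in A:\nu(B(x,2r))\le(4^pr)^s
 \text{ for all }r\in[2^{-pi},2^{-i}]\}.
\]
For large $i$, the set $A$ has a cover with diameters in this range and
$u$-cost at most one. Hence $\nu^*(A_i)\le4^{ps}2^{-i(s-u)}$. Suppose
that $x\in A$ satisfies $\nu(B(x,r))\le r^s$ on $[R^p,R]$, and choose
$i$ with $R/4<2^{-i}\le R/2$. Using the radius $\max\{2r,R^p\}$ shows
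that $x\in A_i$. So, outside a $\nu$-null set, every point of $A$ lies
in infinitely many $A_i$, and therefore $\nu^*(A)=0$. Thus $E$ is not a
countable union of such sets $A$, and $\mi\eta E\ge s$.
\end{proof}

\section{Examples and a further question}\label{sec:further}

\begin{example}[Other dimensions recovered from one product]
The proof of Theorem~\ref{thm:tester}(i) applies to every dual pair if
$G$ is only required to be analytic. For each $0\le\eta\le1$, it gives
an analytic $G\subset[0,1]^{2n}$ with $\dim_{1-\eta}^{\mathrm P}G=n$
such that $\mi\eta E=\dimH(E\times G)-n$ for all nonempty
$E\subset\R^n$. The case $\eta=1$ is packing dimension.

Next, let $G_i$ be the set in Theorem~\ref{thm:tester}(i) for
$\theta=1-1/i$. The set $G=\{0\}\cup\bigcup_i2^{-i}G_i$ is compact, and
countable stability gives
\[
 \dimH(E\times G)-n=\lim_{\theta\uparrow1}\ps E
 \qquad(\varnothing\ne E\subset\R^n).
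\]
So the limiting invariant $\dim^{\mathrm{qP}}$ of
\cite[Section~6.3]{Liu} has a universal compact testing set, although
$\dimP$ has none.
\end{example}

\begin{example}[Analyticity in Theorem~\ref{thm:additive}]
Assume the continuum hypothesis. Enumerate the null $G_\delta$ sets as
$N_\alpha$, and the pairs consisting of a compact null set and an open
ball as $(B_\alpha,U_\alpha)$, with $\alpha<\omega_1$. Recursively
choose
\[
 z_\alpha\in U_\alpha\setminus\bigcup_{\beta<\alpha}(x_\beta+B_\alpha),
 \qquad
 x_\alpha\notin N_\alpha\cup\bigcup_{\beta\le\alpha}(z_\beta-B_\beta).
\]
Only a null set is excluded at each step. The set
$E=\{x_\alpha:\alpha<\omega_1\}$ is not null, so $\dimH E=d$. Since
$z_\alpha\notin E+B_\alpha$, every member of $\mathcal C(E)$ has
positive measure. All the formulas in Theorem~\ref{thm:additive}
therefore fail for $E$.
\end{example}

Thus ZFC cannot extend Theorem~\ref{thm:additive} to arbitrary sets. We
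do not know whether it refutes such an extension.

\begin{question}
Is it consistent with ZFC that the formulas in
Theorem~\ref{thm:additive} hold for every nonempty $E\subset\R^d$?
\end{question}

\end{document}
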